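# Complex curves in quasianalytic sets and the threshold for global regularity of the ∂̄-Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diederich and Fornæss proved in 1978 that a compact real-analytic subset of $\mathbb C^N$ contains no complex curve. We prove this for quasianalytic sets and show that such compact sets have finite D'Angelo type. Consequently, the $\bar\partial$-Neumann problem is globally regular on all bounded pseudoconvex domains of a given Denjoy–Carleman class if and only if the class is quasianalytic. The main step is a convergence theorem for formal holomorphic solutions of quasianalytic equations.

## 1. Introduction

### Setting

Let $M$ be a nondecreasing, logarithmically convex sequence with $M_0=1$ and $\sup_j(M_{j+1}/M_j)^{1/j}<\infty$. The Denjoy–Carleman class $C_M$ consists of the smooth functions that locally satisfy $|\partial^\alpha f|\le AB^{|\alpha|}\alpha!\,M_{|\alpha|}$. It is quasianalytic exactly when $\sum M_j/((j+1)M_{j+1})=\infty$.

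Throughout, $\mathcal Q$ assigns to each open subset $U$ of a Euclidean space an algebra $\mathcal Q(U)$ of real smooth functions, with the following properties.

* **(Q)** $\mathcal Q$ contains the real-analytic functions. It is stable under differentiation and under pull-back by real-analytic maps. A $\mathcal Q$-germ with zero Taylor series is zero.
* **(N)** Given a family in $\mathcal Q(U)$ and a compact $K\subset U$, some finite subfamily has the same common zeros in $K$.
* **(Ł)** Near a zero of $f\in\mathcal Q(U)$, we have $\operatorname{dist}(\cdot,f^{-1}(0))^\nu\le C|f|$ for some $C,\nu>0$.

By Bierstone and Milman [BM, §4 and Theorems 6.1, 6.3], every quasianalytic $C_M$ has these properties. So do the smooth functions locally definable in a polynomially bounded o-minimal expansion of $\mathbb R_{\rm an}$.

A complex function is of class $\mathcal Q$ if its real and imaginary parts are. A *$\mathcal Q$-set* is a set that, near each of its points, is the zero set of finitely many $\mathcal Q$-functions.

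For a smooth vector-valued $f$ with $f(p)=0$, the *D'Angelo type* is
$$\Delta(f,p)=\sup_\gamma\frac{\operatorname{ord}(f\circ\gamma)}{\operatorname{ord}(\gamma-p)},$$
where $\gamma:(\mathbb C,0)\to(\mathbb C^N,p)$ runs over nonconstant holomorphic germs.

### Previously known results

In the real-analytic category:

* Compact sets in $\mathbb C^N$ contain no germ of a complex curve (Diederich–Fornæss [DF2]). With Kohn's work [Ko], this gives subelliptic estimates on all bounded pseudoconvex real-analytic domains.
* A point of infinite type lies on a complex curve contained in the set (Lempert, D'Angelo; see [DA2]).
* Formal holomorphic solutions of real-analytic equations can be approximated by convergent ones (Milman [Mi]).

These statements fail in the smooth category. Global regularity also fails there (Christ [Ch]). It is known under additional geometric hypotheses, such as finite type (Catlin [Ca]).

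For pseudoconvex quasianalytic boundaries, Nicoara [Ni] obtains the equivalence of finite type, subellipticity and termination of Kohn's algorithm; see also [DM]. That work does not address whether these conditions hold automatically on bounded domains. For one quasianalytic equation in one unknown, [BBB] realizes formal solutions in a larger quasianalytic class.

The analytic proofs complexify the defining functions, which is impossible when their Taylor series diverge. Weierstrass division also fails in non-analytic quasianalytic Denjoy–Carleman classes (Childress).

### New results

Write $\hat f(z;w)$ for the Taylor series of $f$ at $0$, with $w$ in place of $\bar z$. A bar over a power series conjugates its coefficients.

A *formal map* is a tuple $F\in\mathbb C[[x]]^N$ with $F(0)=0$, in any finite number of variables. We say that $f$ *vanishes along $F$* if
$$\hat f(F(x);\bar F(t))=0.$$
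Let $F^*:\mathbb C[[z]]\to\mathbb C[[x]]$ be substitution. The *analytic hull* $V_F$ is the complex-analytic germ defined by $\ker F^*\cap\mathbb C\{z\}$.

**Theorem 1.** *If a $\mathcal Q$-germ at $0\in\mathbb C^N$ vanishes along a formal map $F$, then it vanishes on $V_F$.*

*Consequently, if finitely many $\mathcal Q$-germs vanish along a formal graph $(x,y(x))$, then they vanish on holomorphic graphs that agree with it to any prescribed order.*

**Theorem 2.** *Let $X\subset\mathbb C^N$ be a $\mathcal Q$-set, locally defined by a tuple $f$ of $\mathcal Q$-functions.*

1. *$\Delta(f,p)=\infty$ if and only if $X$ contains a complex curve through $p$.*
2. *If $X$ is compact, then it contains no germ of a complex curve, and $\Delta(f,\cdot)$ is finite and locally bounded on $X$.*

The set $X$ may be singular and of any codimension. No pseudoconvexity is assumed.

**Theorem 3.**

1. *Let $\Omega\subset\mathbb C^N$ be a bounded pseudoconvex domain with smooth boundary of class $\mathcal Q$. The $\bar\partial$-Neumann problem on $(0,1)$-forms is subelliptic at every boundary point. The Neumann operator and the Bergman projection preserve smoothness on $\overline\Omega$. Every proper holomorphic map from $\Omega$ onto a smoothly bounded pseudoconvex domain in $\mathbb C^N$ extends smoothly to $\overline\Omega$.*
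2. *The Neumann operator on $(0,1)$-forms preserves smoothness up to the boundary on all bounded pseudoconvex domains with $C_M$ boundary if and only if $C_M$ is quasianalytic.*

To my knowledge, Theorems 1, 2 and 3(1) were not known for any class $\mathcal Q$ larger than the analytic one. This assessment and the references are from memory.

### Method

The key idea of [Ni] is that (N) and (Ł) can replace Noetherianity in showing that an ideal stable under suitable differential operations produces complex manifolds. We apply this idea in a jet space, to the ideal of all quasianalytic relations satisfied by a formal curve.

We also borrow Kohn's Jacobian operation, a formal version of the Segre variety symmetry in [DF2], and the CR technique of differentiating an identity to obtain a singular complete differential system, as in [ELZ]. The main theorem of [Ni] is not used.

## 2. Quoted tools

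Besides standard local algebra, Borel's lemma and resolution of singularities of complex spaces, we use the following results.

* **Artin [Ar].** Formal solutions of convergent holomorphic equations can be approximated to any order by convergent solutions. A standard consequence is that prime ideals of $\mathbb C\{z\}$ remain prime in $\mathbb C[[z]]$.
* **Abhyankar–Jung.** A monic polynomial over $\mathbb C[[x_1,\dots,x_d]]$ whose discriminant is a monomial times a unit splits over $\mathbb C[[x_1^{1/k},\dots,x_d^{1/k}]]$ for some $k$.
* **Gabrielov [Ga, BCR].** If a convergent map germ $\Psi$ has generic rank $d=\dim\mathbb C[[z]]/\ker\Psi^*$, then $\dim V_\Psi=d$.
* **Chevalley.** Let $J_k$ be decreasing ideals of $\mathbb C[[z]]$ with intersection $J$, and let $\mathfrak m$ be the maximal ideal. For each $i$, we have $J_k\subset J+\mathfrak m^i$ for large $k$.
* **Nagumo–Brezis [Br].** Let $V$ be a smooth vector field on an open set $O$, and let $S$ be closed in $O$. If $\operatorname{dist}(q+\tau V(q),S)=o(|\tau|)$ for all $q\in S$, then $S$ is invariant under the local flow of $V$.

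All derivatives in complex variables are Wirtinger derivatives. The notation $O(|s|^\infty)$ means $O(|s|^m)$ for every $m$.

## 3. Nondegenerate formal curves converge

**Proposition 4.** *Let $\gamma\in\mathbb C[[s]]^n$, where $s$ is one variable and $\gamma(0)=0$. Let $h(s,y)$ be a column of complex $\mathcal Q$-germs vanishing along $(s,\gamma(s))$. Put*
$$a(s,t)=\partial_y\hat h(s,\gamma(s);t,\bar\gamma(t)).$$
*If no nonzero $\xi\in\mathbb C[[s]]^n$ satisfies $a(s,t)\xi(s)=0$, then $\gamma$ converges.*

**Proof.** Let $h$ be defined on a neighbourhood $U$ of $0$.

**Step 1: a differential equation for $\gamma$.** Introduce variables $y_0=y,y_1,y_2,\dots\in\mathbb C^n$, the operator
$$D=s\partial_s+\sum_{j\ge0}y_{j+1}\cdot\partial_{y_j},$$
and its conjugate $\bar D$. Put $\gamma_j=(s\partial_s)^j\gamma$.

For a smooth function $g$ of finitely many of these variables, define $[g]\in\mathbb C[[s,t]]$ by substituting $y_j=\gamma_j(s)$, $\bar s=t$ and $\bar y_j=\bar\gamma_j(t)$ in its Taylor series. Then
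$$[Dg]=s\partial_s[g],\qquad[\bar Dg]=t\partial_t[g].$$
Also, $\partial_{y_j}$ commutes with $\bar D$, and $\partial_{\bar y_j}$ commutes with $D$.

Write $a=\sum a_j(s)t^j$. By hypothesis, the rows of the matrices $a_j$ span $\mathbb C((s))^n$. Clearing denominators and truncating, we find $e\ge1$ and polynomial matrices $B_j(s)$ with
$$\sum_{j=0}^eB_ja_j\equiv s^eI\pmod{s^{e+1}}.$$
Let $P_j$ be the polynomial of degree $2e$ with $P_j(i)=\delta_{ij}$ for $0\le i\le2e$. Set
$$H=\sum_{j=0}^eB_j(s)\,\bar s^{\,e-j}P_j(\bar D)h,\qquad A=\partial_{y_0}H.$$
Then $[H]=0$. Since $P_j(t\partial_t)a\equiv a_jt^j\pmod{t^{2e+1}}$,
$$[A]\equiv(st)^eI\pmod{(s,t)^{2e+1}}.\tag{1}$$

Put $l=2e+1$ and $Y=(y_0,\dots,y_{l-1})$. The function $H$ depends only on $(s,Y)$, and $\partial_{y_i}H=0$ for $i\ge1$. Induction on $k$ gives
$$\partial_{y_i}D^kH=\binom kiD^{k-i}A,\tag{2}$$
where the right side is zero for $i>k$.

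Let $P(\lambda)=\lambda(\lambda-1)\cdots(\lambda-2e)$ and $G=P(D)H$. Then
$$G=A(s,Y)\,y_l+R(s,Y),\qquad[G]=0,\tag{3}$$
with $A$ and $R$ of class $\mathcal Q$ on $U'=U\times\mathbb C^{n(l-1)}$. Moreover,
$$[\partial_{y_i}G]\equiv[\partial_{\bar y_i}G]\equiv0\pmod{(s,t)^{2e}}\quad\text{for all }i.\tag{4}$$
For $\partial_{y_i}G$, this follows from (1) and (2). For the other derivatives, $[\partial_{\bar y_i}G]=P(s\partial_s)[\partial_{\bar y_i}H]$ is divisible by $s^{2e+1}$, by the choice of $P$.

Put $\delta=|\det A|^2$. Where $\delta\ne0$, define
$$\Phi(s,Y)=(y_1,\dots,y_{l-1},-A^{-1}R).$$
The map $\delta\Phi$ extends to a $\mathcal Q$-map on $U'$. With $\Gamma=(\gamma_0,\dots,\gamma_{l-1})$, equation (3) gives
$$[\delta\Phi]=[\delta]\,s\Gamma'(s).\tag{5}$$

**Step 2: a uniform Lipschitz bound.** Choose smooth maps $\tilde\gamma_j$ on $\mathbb C$ with Taylor series $\gamma_j(s)$, and put $\tilde\Gamma=(\tilde\gamma_0,\dots,\tilde\gamma_{l-1})$. Substituting these maps into a function $g$ gives a function with Taylor series $[g](s,\bar s)$.

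For small $r$, consider
$$T=\{(s,Y):0<|s|\le r,\ |Y-\tilde\Gamma(s)|\le|s|^{2e+1}\}.$$
By (1), $A=|s|^{2e}I+O(|s|^{2e+1})$ on $T$. So $A$ is invertible there, and
$$A^{-1}=O(|s|^{-2e}),\qquad d_Y(A^{-1})=O(|s|^{-4e}),$$
where $d_Y$ is the real differential in $Y$.

Let $\tilde G(s,Y)=G(s,Y,\tilde\gamma_l(s))$. By (3), $\tilde G(s,\tilde\Gamma(s))=O(|s|^\infty)$. By (4) and the mean value theorem, on $T$ we have
$$d_Y\tilde G=O(|s|^{2e}),\qquad\tilde G=O(|s|^{4e+1}).$$
The last block of $\Phi$ equals $\tilde\gamma_l-A^{-1}\tilde G$. Therefore, for some constant $\Lambda$,
$$\|d_Y\Phi\|\le\Lambda\ \text{ on }T,\qquad\Phi(s,\tilde\Gamma(s))-s\partial_s\tilde\Gamma(s)=O(|s|^\infty).\tag{6}$$

Define
$$L=s\partial_s+\Phi\cdot\partial_Y,\qquad V_1=L+\bar L,\qquad V_2=i(L-\bar L).$$
The real fields $V_1$ and $V_2$ correspond to the systems $(\dot s,\dot Y)=(s,\Phi)$ and $(\dot s,\dot Y)=(is,i\Phi)$.

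Put $u=Y-\tilde\Gamma(s)$. The fibres of $T$ are convex and $\partial_{\bar s}\tilde\Gamma=O(|s|^\infty)$. So (6) gives constants $c_m$ such that, along trajectories of either field in $T$,
$$|\dot u|\le\Lambda|u|+c_m|s|^m\qquad\text{for every }m.\tag{7}$$
These constants remain valid when $r$ is decreased.

**Step 3: a set on which the system is integrable.** Let $\mathfrak N$ be the ideal of complex $\mathcal Q$-functions $g$ on $U'$ with $[g]=0$. Let $\Sigma$ be its zero set, which contains $0$.

By (N), near $0$ the set $\Sigma$ is the zero set of one function $\varrho=\sum|g_i|^2\in\mathfrak N$. By (Ł), on a smaller neighbourhood $U''$ of $0$,
$$\operatorname{dist}(\cdot,\Sigma)^\nu\le C\varrho.\tag{8}$$
In particular,
$$\operatorname{dist}\big((s,\tilde\Gamma(s)),\Sigma\big)=O(|s|^\infty).\tag{9}$$
Put $O=U''\cap\{\delta\ne0\}$, and decrease $r$ so that $T\subset O$.

By (5),
$$[\delta Lg]=[\delta]\,s\partial_s[g],\qquad[\delta\bar Lg]=[\delta]\,t\partial_t[g].\tag{10}$$
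Hence $\delta V_1$ and $\delta V_2$ preserve $\mathfrak N$. Thus $\varrho$ vanishes to infinite order at any $q\in\Sigma\cap O$ along the trajectory of $\delta V_j$ through $q$. Since $\delta(q)>0$, inequality (8) gives
$$\operatorname{dist}(q+\tau V_j(q),\Sigma)=o(|\tau|).$$
By Nagumo–Brezis, *$\Sigma\cap O$ is invariant under both flows.*

For each scalar component $\Phi_i$, the function
$$\delta^3\bar L\Phi_i=\delta\cdot(\delta\bar L)(\delta\Phi_i)-(\delta\Phi_i)\cdot(\delta\bar L)\delta$$
belongs to $\mathfrak N$. This follows from (5) and (10), because $s\Gamma'(s)$ does not depend on $t$. The coefficients of the commutator of $L$ and $\bar L$ are, up to sign, the functions $\bar L\Phi_i$ and their conjugates. So *the commutator of $V_1$ and $V_2$ vanishes on $\Sigma\cap O$.*

**Step 4: a holomorphic solution.** Fix an integer $m_0\ge\max(\Lambda+1,2e+2)$. Decrease $r$ so that $(1+c_{m_0})r<1$.

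By (9), there are points $(s_k,Y_k)\in\Sigma$ with $0\ne s_k\to0$ and $Y_k-\tilde\Gamma(s_k)=O(|s_k|^\infty)$. Write $s_k=e^{\sigma_k+i\theta_k}$ with $|\theta_k|\le\pi$.

Follow $V_2$ in both directions from this point, over $s=e^{\sigma_k+i\theta}$ with $|\theta|\le2\pi$. By (7) and Gronwall's inequality, for large $k$ this trajectory exists, stays in $T$, and satisfies $u=O(|s_k|^\infty)$ uniformly in $\theta$.

From each of its points, follow $V_1$ outward, over $s=e^{\sigma+i\theta}$. Fix $m\ge m_0$, and take $k$ so large that initially $|u|\le e^{m\sigma_k}$. As long as the trajectory stays in $T$,
$$|u|\le e^{\Lambda(\sigma-\sigma_k)}e^{m\sigma_k}+c_m\int_{\sigma_k}^\sigma e^{\Lambda(\sigma-\tau)}e^{m\tau}\,d\tau\le(1+c_m)e^{m\sigma}.\tag{11}$$
For $m=m_0$, the right side is less than $|s|^{2e+1}$. So the trajectory exists and stays in $T$ until $|s|=r$.

We obtain a smooth map
$$\Theta(\sigma,\theta)=(e^\zeta,W_k(\zeta)),\qquad\zeta=\sigma+i\theta,$$
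for $\sigma_k\le\sigma<\log r$ and $|\theta|<2\pi$. By Step 3 it takes values in $\Sigma$, where the commutator vanishes. Hence $\omega=\partial_\theta\Theta-V_2(\Theta)$ solves
$$\partial_\sigma\omega=dV_1(\Theta)\,\omega,\qquad\omega|_{\sigma=\sigma_k}=0.$$
So $\omega=0$, which gives $\partial_\theta W_k=i\partial_\sigma W_k$. Thus $W_k$ is holomorphic and $W_k'=\Phi(e^\zeta,W_k)$.

By Montel's theorem, a subsequence converges on the half-strip $\sigma<\log r$, $|\theta|<2\pi$. The limit $W$ solves the same equation, and $(e^\zeta,W(\zeta))\in T$. By (11),
$$|W(\zeta)-\tilde\Gamma(e^\zeta)|\le(1+c_m)e^{m\sigma}\qquad(m\ge m_0).\tag{12}$$

For $-2\pi<\theta<0$, put $v(\sigma)=W(\sigma+i\theta+2\pi i)-W(\sigma+i\theta)$. By (6), $|v'|\le\Lambda|v|$. By (12), $v=O(e^{m_0\sigma})$. Therefore
$$|v(\sigma)|\le e^{\Lambda(\sigma-\sigma')}|v(\sigma')|\longrightarrow0\quad\text{as }\sigma'\to-\infty.$$
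So $W$ descends to a bounded holomorphic function of $s$ on $0<|s|<r$. It extends across $0$, and by (12) its Taylor series is $\Gamma$. Hence $\gamma$ converges. ∎

## 4. A formal graph converges or can be deformed

Let $x=(x_1,\dots,x_d)$ with $d\ge1$, and let $\chi\in\mathbb C[[x]]^n$ with $\chi(0)=0$. For a complex $\mathcal Q$-germ $h(x,y)$, put
$$h^\sharp(x,y,t)=\hat h(x,y;t,\bar\chi(t)).$$
Let $\mathcal B\subset\mathbb C[[x,y,t]]$ be the ring of finite sums $\sum\lambda_\alpha(t)h_\alpha^\sharp$ with $\lambda_\alpha\in\mathbb C[[t]]$. By the chain rule, $\mathcal B$ is stable under all $\partial_{y_i}$ and $\partial_{t_j}$.

In this section, write $[g]=g(x,\chi(x),t)$. The ideal
$$\mathfrak P=\{g\in\mathcal B:[g]=0\}$$
is stable under all $\partial_{t_j}$. Call $\chi$ *rigid* if there are $g_1,\dots,g_n\in\mathfrak P$ with $[\det(\partial g_j/\partial y_i)]\ne0$.

**Lemma 5.** *If $\chi$ is rigid, then it converges.*

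**Proof.** First let $d=1$, and write $s$ for $x$. Write $g_j=\sum_\alpha\lambda_{j\alpha}(t)h_\alpha^\sharp$, using one finite list of germs $h_\alpha$. Order the list so that $[h_1^\sharp],\dots,[h_b^\sharp]$ is a basis of the $\mathbb C((t))$-span of all the $[h_\alpha^\sharp]$.

For a large integer $K$ and each $\beta>b$, there are $\mu_{\beta\alpha}\in s\mathbb C[[s]]$ such that
$$\kappa_\beta:=t^Kh_\beta^\sharp-\sum_{\alpha\le b}\bar\mu_{\beta\alpha}(t)h_\alpha^\sharp\in\mathfrak P.$$
The difference $t^Kg_j-\sum_{\beta>b}\lambda_{j\beta}\kappa_\beta$ lies in $\mathfrak P$ and is a $\mathbb C[[t]]$-combination of $h_1^\sharp,\dots,h_b^\sharp$. By independence it is zero:
$$t^Kg_j=\sum_{\beta>b}\lambda_{j\beta}\kappa_\beta.\tag{13}$$

Introduce complex variables $v_{\beta\alpha}$ and the $\mathcal Q$-germs
$$k_\beta(s,y,v)=\bar s^Kh_\beta-\sum_{\alpha\le b}\bar v_{\beta\alpha}h_\alpha.$$
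These germs and their conjugates vanish along the graph of $(\chi,\mu)$. We check the hypothesis of Proposition 4 for this system. Suppose its Jacobian in $(y,v)$, taken along the graph, annihilates $(\xi(s),\eta(s))$.

The rows from the $k_\beta$ give $[\partial_y\kappa_\beta]\xi=0$. By (13) and rigidity, $\xi=0$.

The rows from the $\bar k_\beta$ then give, after conjugating coefficients and exchanging $s$ with $t$,
$$\sum_{\alpha\le b}\bar\eta_{\beta\alpha}(t)[h_\alpha^\sharp]=0.$$
By independence, $\eta=0$. So Proposition 4 applies, and $(\chi,\mu)$ converges.

Now let $d$ be arbitrary, and put $J(x,t)=[\det(\partial g_j/\partial y_i)]$. Some bihomogeneous part of $J$ is nonzero. Hence $J(cs,\bar c\tau)\ne0$ in $\mathbb C[[s,\tau]]$ for all $c$ in a nonempty open subset of $\mathbb C^d$. For these $c$, the series $g_j(cs,y,\bar c\tau)$ show that $s\mapsto\chi(cs)$ is rigid, and so convergent.

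Let $\chi^{(k)}$ be the homogeneous part of $\chi$ of degree $k$. By Baire's theorem, there are a ball $B(c_0,\varepsilon)$ and a constant $C$ with $|\chi^{(k)}|\le C^k$ on that ball for all $k$. Since $\chi^{(k)}(c)$ is the coefficient of $\lambda^k$ in $\chi^{(k)}(c_0+\lambda c)$, Cauchy's estimate gives the same bound on $B(0,\varepsilon)$. So $\chi$ converges. ∎

**Lemma 6.** *Suppose $\chi$ is not rigid. Then there is $\psi\in\mathbb C[[x,u]]^n$, with $u$ one variable, such that $\psi(x,0)=\chi(x)$, $\partial_u\psi\ne0$, and every real $\mathcal Q$-germ vanishing along $(x,\chi(x))$ also vanishes along $(x,\psi(x,u))$.*

**Proof.** Let $c<n$ be the rank of the family of rows $[\partial_yg]$, $g\in\mathfrak P$. After reordering the $y_i$, choose $g_1,\dots,g_c\in\mathfrak P$ whose Jacobian determinant in $y_1,\dots,y_c$ is not in $\mathfrak P$. Define
$$Zg=\det\frac{\partial(g_1,\dots,g_c,g)}{\partial(y_1,\dots,y_{c+1})}.$$
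If $c=0$, this means $Z=\partial_{y_1}$.

Then $Z=\sum Z_i\partial_{y_i}$ with $Z_i\in\mathcal B$ and $[Z_{c+1}]\ne0$. By the definition of $c$, the field $Z$ preserves $\mathfrak P$.

The commutator of $\partial_{t_j}$ with $Z$ is $\sum(\partial_{t_j}Z_i)\partial_{y_i}$, and it also preserves $\mathfrak P$. Replacing $Z$ by an iterated commutator, we may therefore assume that $Z^0=Z|_{t=0}$ is not identically zero on $y=\chi(x)$. Put
$$\psi(x,u)=\sum_{k\ge0}\frac{u^k}{k!}\big((Z^0)^ky\big)(x,\chi(x)).$$
Then $\psi(x,0)=\chi$ and $\partial_u\psi\ne0$. For every $g\in\mathbb C[[x,y]]$,
$$g(x,\psi(x,u))=\sum_k\frac{u^k}{k!}\big((Z^0)^kg\big)(x,\chi(x)),$$
because both sides define local homomorphisms that agree on the coordinates.

If $g\in\mathfrak P$, then $Z^k\partial_t^\beta g\in\mathfrak P$ for all $k$ and $\beta$. Set $t=0$ and apply the last formula to each $t$-coefficient of $g$. This gives
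$$g(x,\psi(x,u),t)=0\qquad\text{for all }g\in\mathfrak P.\tag{14}$$

Let $f$ be a real $\mathcal Q$-germ vanishing along $(x,\chi(x))$. Then $f^\sharp\in\mathfrak P$, so $\hat f(x,\psi(x,u);t,\bar\chi(t))=0$. Since $f$ is real, it follows that
$$\hat f(x,\chi(x);t,\bar\psi(t,v))=0.\tag{15}$$
Expand $\hat f(x,y;t,\bar\psi(t,v))$ in powers of $v$. Its coefficients lie in $\mathcal B$ by the chain rule, and in $\mathfrak P$ by (15). Applying (14) to them gives
$$\hat f(x,\psi(x,u);t,\bar\psi(t,v))=0.\qquad∎$$

## 5. Proof of Theorem 1

**Lemma 7.** *If $f$ vanishes along a formal map $G$, and $\ker G^*\subset\ker H^*$, then $f$ vanishes along $H$.*

**Proof.** The $t$-coefficients of $\hat f(z;\bar G(t))$ lie in $\ker G^*$. Hence $\hat f(H(x);\bar G(t))=0$. So the conjugates of the $x$-coefficients of $\hat f(H(x);w)$ lie in $\ker G^*$, and therefore in $\ker H^*$. This gives $\hat f(H;\bar H)=0$. ∎

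**Lemma 8.** *Let $\mathfrak q\subset\mathbb C[[z]]$ be prime, and let $S=\mathbb C[[z]]/\mathfrak q$ have dimension $d\ge1$. After a linear change of coordinates, $S$ is finite over $\mathbb C[[z_1,\dots,z_d]]$, and $\mathfrak q=\ker\Psi^*$ for a formal map $\Psi=(\pi,\chi)$ in $d$ variables. Here $\pi:\mathbb C^d\to\mathbb C^d$ is polynomial of generic rank $d$.*

**Proof.** By Noether normalization, we may assume $S$ is a finite extension of $S_0=\mathbb C[[z_1,\dots,z_d]]$. Choose an element of $S$ that generates the extension of fraction fields. Its monic minimal polynomial has coefficients in $S_0$ and nonzero discriminant.

After a linear change of $z_1,\dots,z_d$, the lowest homogeneous part of the discriminant is nonzero at $(1,0,\dots,0)$. The substitution $(x_1,x_1x_2,\dots,x_1x_d)$ then turns the discriminant into a power of $x_1$ times a unit. By Abhyankar–Jung, for some $k$ the polynomial acquires a root in $\mathbb C[[x]]$ after the substitution
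$$\pi(x)=(x_1^k,x_1^kx_2^k,\dots,x_1^kx_d^k).$$

The injection $\pi^*:S_0\to\mathbb C[[x]]$ therefore extends to an embedding of $S$ in the fraction field of $\mathbb C[[x]]$. Its image is integral over $\mathbb C[[x]]$, so it lies in $\mathbb C[[x]]$. The resulting $\mathbb C$-algebra homomorphism $\mathbb C[[z]]\to\mathbb C[[x]]$ is automatically local. It is the required $\Psi^*$. ∎

**Proof of Theorem 1.** Let $f$ vanish along $F$. Then so does $\bar f$, so we may assume that $f$ is real. The case $F=0$ is trivial, so assume $F\ne0$.

Consider the primes $\ker G^*\subset\ker F^*$, where $G$ ranges over formal maps along which $f$ vanishes. Choose a minimal member $\mathfrak q$ of this family, and put $d=\dim\mathbb C[[z]]/\mathfrak q\ge1$. Take $\Psi=(\pi,\chi)$ from Lemma 8. By Lemma 7, the $\mathcal Q$-germ $f(\pi(x),y)$ vanishes along the graph of $\chi$.

Suppose that $\chi$ diverges. By Lemmas 5 and 6, $f$ vanishes along a map
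$$G(x,u)=(\pi(x),\psi(x,u)),\qquad G(x,0)=\Psi(x),\quad\partial_u\psi\ne0.$$
Then $\ker G^*\subset\mathfrak q$, and minimality gives equality. By the finiteness in Lemma 8, each component of $\psi$ is algebraic over the fraction field of $\mathbb C[[x]]$. Differentiating its minimal polynomial in $u$ gives $\partial_u\psi=0$, a contradiction.

So $\Psi$ converges, and it has generic rank $d$. By Gabrielov's theorem, the prime $\mathfrak q_0=\mathfrak q\cap\mathbb C\{z\}$ defines a germ $V$ of dimension $d$. The primes $\mathfrak q_0\mathbb C[[z]]\subset\mathfrak q$ have the same dimension, so they are equal. Since $\mathfrak q_0\subset\ker F^*$, we also have $V_F\subset V$.

Let $\varpi:\tilde V\to V$ be a resolution of a representative of $V$. At each point of $\varpi^{-1}(0)$, the germ $H$ of $\varpi$ satisfies $\mathfrak q\subset\ker H^*$. By Lemma 7, the $\mathcal Q$-germ $f\circ H$ has zero Taylor series, so it is zero. Thus $f\circ\varpi$ vanishes near $\varpi^{-1}(0)$. Since $\varpi$ is proper and surjective, $f$ vanishes on $V$ near $0$, and hence on $V_F$.

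For the last assertion of the theorem, take $F=(x,y(x))$ and apply Artin's theorem to generators of $\ker F^*\cap\mathbb C\{z\}$. The resulting holomorphic graphs lie in $V_F$. ∎

## 6. Proof of Theorem 2

The next lemma is a form of D'Angelo's openness theorem [DA1]. We include a proof because $X$ need not be a hypersurface.

**Lemma 9.** *Let $f$ be smooth and vector-valued. Suppose that $f(p_j)=0$, $p_j\to0$ and $\Delta(f,p_j)\to\infty$, where repeated points and infinite types are allowed. Then $f$ vanishes along a nonzero formal curve at $0$.*

**Proof.** For an ideal $I\subset\mathbb C[[z]]$, let $\langle I\rangle\subset\mathbb C[[z,w]]$ be generated by all $g(z)$ and $\bar g(w)$ with $g\in I$.

Choose curves $p_j+\gamma_j(s)$ of multiplicity $m_j$ on which $f$ has order at least $2k_jm_j$, where the integers $k_j$ tend to infinity. Put $n_j=k_jm_j$ and
$$I_j=\{g\in\mathbb C[[z]]:\operatorname{ord}(g\circ\gamma_j)\ge n_j\}.$$
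Substitution embeds $\mathbb C[[z]]/I_j$ in $\mathbb C[s]/(s^{n_j})$. Tensoring with the conjugate embedding gives an injection
$$\mathbb C[[z,w]]/\langle I_j\rangle\hookrightarrow\mathbb C[s,t]/(s^{n_j},t^{n_j}).$$
So the components of the Taylor series of $f$ at $p_j$ lie in $\langle I_j\rangle$.

For $i<k_j$, we have $\mathfrak m^i\not\subset I_j$, because some coordinate has order $m_j$ on $\gamma_j$. By Nakayama's lemma, $I_j+\mathfrak m^k$ therefore has codimension at least $k$ whenever $k\le k_j$.

Pass to a diagonal subsequence such that, for each $k$, the subspaces $(I_j+\mathfrak m^k)/\mathfrak m^k$ converge in a Grassmannian of $\mathbb C[[z]]/\mathfrak m^k$. Write the limit as $J_k/\mathfrak m^k$. Then $J_k$ is an ideal of codimension at least $k$, and $J_{k+1}\subset J_k$.

The components of $\hat f$ lie in $\langle J_k\rangle$. Indeed, for $I\supset\mathfrak m^k$, membership in $\langle I\rangle$ means being annihilated by $I^\perp\otimes\overline{I^\perp}$, where $I^\perp$ is the annihilator in the dual of $\mathbb C[[z]]/\mathfrak m^k$. This is a closed condition on the subspace and a finite jet.

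The ideal $J=\bigcap J_k$ has infinite codimension, so it lies in a prime of dimension one. By Lemma 8, $J\subset\ker\gamma^*$ for a nonzero formal curve $\gamma$. By Chevalley's lemma, the components of $\hat f$ lie in $\langle J+\mathfrak m^i\rangle$ for every $i$. Hence $\hat f(\gamma(s);\bar\gamma(t))\equiv0\pmod{(s^i,t^i)}$ for every $i$, so this series is zero. ∎

**Proof of Theorem 2.** (1) A complex curve in $X$ through $p$ clearly gives infinite type. Conversely, suppose $\Delta(f,p)=\infty$, and translate $p$ to $0$. Lemma 9 gives a nonzero formal curve $\gamma$ along which $f$ vanishes. The prime $\ker\gamma^*\cap\mathbb C\{z\}$ is not maximal, so $V_\gamma$ has positive dimension. By Theorem 1, $V_\gamma\subset X$. Thus $X$ contains a complex curve through $p$.

(2) Let $E$ be the union of the images of all nonconstant holomorphic discs in $X$. By (1), $E$ is the set of points of infinite type. By Lemma 9 and Theorem 1, $E$ is closed, and hence compact.

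Suppose $E\ne\emptyset$, and choose $p\in E$ maximizing $|z|^2$. There is a nonconstant disc $\gamma$ in $X$ with $\gamma(0)=p$, and its whole image lies in $E$. The subharmonic function $|\gamma|^2$ has an interior maximum, so it is constant. Its Laplacian is $4|\gamma'|^2$, so $\gamma$ is constant, a contradiction.

Thus $E=\emptyset$. If the type were unbounded near some point, Lemma 9 and Theorem 1 would place that point in $E$. ∎

## 7. Proof of Theorem 3

(1) By Theorem 2, $b\Omega$ has finite type at every point. The conclusions now follow from three published results on smoothly bounded pseudoconvex domains:

* Finite type implies a subelliptic estimate on $(0,1)$-forms [Ca].
* Subelliptic estimates at all boundary points imply that the Neumann operator $\mathcal N$ preserves smoothness on $\overline\Omega$ [KN]. The same then holds for the Bergman projection $I-\bar\partial^*\mathcal N\bar\partial$.
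* If the Bergman projection of $\Omega$ has this property, then proper holomorphic maps from $\Omega$ onto smoothly bounded pseudoconvex domains of the same dimension extend smoothly to $\overline\Omega$ [BC, DF3].

(2) If $C_M$ is quasianalytic, apply (1).

Otherwise, the Denjoy–Carleman theorem gives a nonzero compactly supported real $b\in C_M(\mathbb R)$. After squaring and translating, we may assume $b\ge0$ and $\min\operatorname{supp}b=1$. Let $b_3$ be its third primitive vanishing on $(-\infty,1]$, and put $\phi(x)=b_3(x)+b_3(-x)$.

Then $\phi\in C_M$ is even and convex. It vanishes exactly on $[-1,1]$, and $\phi''>0$ outside that interval. Hence
$$\Big\{(z_1,z_2):z_2\neq0,\ \big|z_1+e^{i\log|z_2|^2}\big|^2<1-\phi(\log|z_2|^2)\Big\}$$
is a Diederich–Fornæss worm domain [DF1]. It is bounded and pseudoconvex, and its boundary is smooth of class $C_M$. By Christ's theorem [Ch], the Neumann operator of a worm domain does not preserve smoothness of $(0,1)$-forms up to the boundary. ∎

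## References

* [Ar] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968).
* [BBB] A. Belotto da Silva, I. Biborski, E. Bierstone, *Solutions of quasianalytic equations*, Selecta Math. 23 (2017).
* [BC] S. Bell, D. Catlin, *Boundary regularity of proper holomorphic mappings*, Duke Math. J. 49 (1982).
* [BCR] A. Belotto da Silva, O. Curmi, G. Rond, *A proof of A. Gabrielov's rank theorem*, J. Éc. polytech. Math. 8 (2021).
* [BM] E. Bierstone, P. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. 10 (2004).
* [Br] H. Brezis, *On a characterization of flow-invariant sets*, Comm. Pure Appl. Math. 23 (1970).
* [Ca] D. Catlin, *Subelliptic estimates for the ∂̄-Neumann problem on pseudoconvex domains*, Ann. of Math. 126 (1987).
* [Ch] M. Christ, *Global $C^\infty$ irregularity of the ∂̄-Neumann problem for worm domains*, J. Amer. Math. Soc. 9 (1996).
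* [DA1] J. D'Angelo, *Real hypersurfaces, orders of contact, and applications*, Ann. of Math. 115 (1982).
* [DA2] J. D'Angelo, *Several Complex Variables and the Geometry of Real Hypersurfaces*, CRC Press, 1993.
* [DF1] K. Diederich, J. E. Fornæss, *Pseudoconvex domains: an example with nontrivial Nebenhülle*, Math. Ann. 225 (1977).
* [DF2] K. Diederich, J. E. Fornæss, *Pseudoconvex domains with real-analytic boundary*, Ann. of Math. 107 (1978).
* [DF3] K. Diederich, J. E. Fornæss, *Boundary regularity of proper holomorphic mappings*, Invent. Math. 67 (1982).
* [DM] G. M. Dall'Ara, S. Mongodi, *Remarks on the Levi core*, Ann. Mat. Pura Appl. 203 (2024).
* [ELZ] P. Ebenfelt, B. Lamel, D. Zaitsev, *Finite jet determination of local analytic CR automorphisms and their parametrization by 2-jets in the finite type case*, Geom. Funct. Anal. 13 (2003).
* [Ga] A. Gabrielov, *Formal relations between analytic functions*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).
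* [KN] J. J. Kohn, L. Nirenberg, *Non-coercive boundary value problems*, Comm. Pure Appl. Math. 18 (1965).
* [Ko] J. J. Kohn, *Subellipticity of the ∂̄-Neumann problem on pseudo-convex domains: sufficient conditions*, Acta Math. 142 (1979).
* [Mi] P. Milman, *Complex analytic and formal solutions of real analytic equations in $\mathbb C^n$*, Math. Ann. 233 (1978).
* [Ni] A. C. Nicoara, *The Kohn algorithm on Denjoy–Carleman classes*, arXiv, 2008 (the source paper).
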